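\documentclass[a4paper,USenglish,cleveref,numberwithinsect]{lipics-v2021}
\hideLIPIcs
\nolinenumbers

\title{A Short Proof of the Dichotomy for Essential Constraints in Boolean MinCSPs}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{A Short Proof of the Dichotomy for Essential Constraints}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Theory of computation~Constraint and logic programming}
\keywords{constraint satisfaction problems, preprocessing, essential constraints}

\newcommand{\F}{\mathcal{F}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\minF}{\textsc{MinCSP}$(\F)$}
\newcommand{\wminF}{\textsc{Weighted MinCSP}$(\F)$}
\newcommand{\problem}[3]{\par\medskip\noindent\fbox{\begin{minipage}{0.96\textwidth}
\textsc{#1}\\ \textbf{Input:} #2\\ \textbf{Task:} #3\end{minipage}}\par\medskip}

\begin{document}
\maketitle

\begin{abstract}
In \minF{} we delete as few constraint applications as possible from a Boolean formula over the constraint set~$\F$, so that the rest is satisfiable. An application is \emph{$c$-essential} if every $c$-approximate solution deletes it. Jansen and Verhaegh recently determined the finite sets~$\F$ for which $c$-essential applications can be detected in polynomial time for some constant~$c$. We give a short proof of their dichotomy. One linear program handles both the bijunctive and the IHS-B case. One reduction from exact cover handles all three hard cases. It needs only a ternary gadget, which we read off from prime implicates. The proof uses neither essential implementations, nor Post's lattice, nor Schaefer's theorem. It also removes the Unique Games Conjecture from the affine case, and lowers the constant for bijunctive constraints with $d$ clauses from $2d^2+1$ to $2d+1$.
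\end{abstract}

\section{Introduction}
\label{sec:introduction}

A Boolean \emph{constraint} is a function $f\colon\{0,1\}^q\to\{0,1\}$. It \emph{accepts} the tuples mapped to~$1$ and \emph{rejects} the others. A \emph{constraint application} applies~$f$ to $q$ variables, which need not be distinct. For a finite set~$\F$ of constraints, an \emph{$\F$-formula} is a list of applications of members of~$\F$, with repetitions allowed. The following problem measures how far such a formula is from being satisfiable.

\problem{Weighted MinCSP$(\F)$}
{An $\F$-formula $F$ with a positive integer weight $w(C)$, in unary, for each application~$C$.}
{Find a \emph{solution} of least weight, where a solution is a set of applications whose deletion leaves $F$ satisfiable.}

We write $\opt(F)$ for this least weight, and \minF{} for the problem with unit weights.

\subparagraph{Essential constraint applications}
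Bumpus, Jansen, and de Kroon~\cite{BumpusJK24} proposed to preprocess graph problems by finding vertices that no good solution can avoid. This shrinks the search space of algorithms parameterized by the solution size. Jansen and Verhaegh~\cite{JansenV26csp} carried the idea over to CSPs. For a real $c\ge1$, an application is \emph{$c$-essential} if it belongs to every solution of weight at most $c\cdot\opt(F)$. The preprocessing task is as follows; its unweighted version again has unit weights.

\problem{$c$-essential Detection for Weighted MinCSP$(\F)$}
{A weighted $\F$-formula $F$ and an integer $k$.}
{Output a set $S$ of applications with two properties.\\
\textbf{(G1)} When $\opt(F)\le k$, some optimal solution is a superset of $S$.\\
\textbf{(G2)} When $\opt(F)=k$, every $c$-essential application is in $S$.}

\subparagraph{Our results and other dichotomies}
We give a new proof of the main theorem of~\cite{JansenV26csp}. The constraint classes in it are defined in \cref{sec:preliminaries}.

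\begin{theorem}\label{thm:dichotomy}
For a finite set $\F$ of Boolean constraints, consider the first case below that applies.
\begin{enumerate}
\item $\F$ is $0$-valid, $1$-valid, or $2$-monotone. Then \wminF{} can be solved in polynomial time, and so can $c$-essential detection for every $c\ge1$.
\item $\F$ is IHS-B or bijunctive. Then, for some constant $c_\F$, $c_\F$-essential detection for \wminF{} can be solved in polynomial time.
\item $\F$ is affine. Then $c$-essential detection for \minF{} is NP-hard for every $c\ge1$.
\item $\F$ is weakly positive or weakly negative. Then the conclusion of Case~3 holds.
\item $\F$ is none of the above. Then the conclusion of Case~3 holds even for formulas with $\opt(F)\le1$.
\end{enumerate}
\end{theorem}

In~\cite{JansenV26csp}, Case~3 assumes the Unique Games Conjecture. Removing this assumption is posed there as an open question, along with a reviewer's suggestion to reduce from ternary linear equations. A recent preprint~\cite{OpenAI26} announces that \textsc{Min-UnCut} is NP-hard to approximate within any constant, which points to another route. Our proof covers Case~3 unconditionally and uses neither.

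Related dichotomies for \minF{} concern polynomial-time approximation~\cite{KhannaSTW00}, fixed-parameter tractability~\cite{KimKPW25}, and fixed-parameter approximation~\cite{BonnetELM}. The last of these has the same boundary as \cref{thm:dichotomy} and is proved with Post's lattice.

To our knowledge, the proof in~\cite{JansenV26csp} is the only earlier proof of \cref{thm:dichotomy}. It takes about forty lemmas, most of which build or compose \emph{essential implementations}. These are gadgets that can always be satisfied by giving up one designated application. \cref{tab:comparison} compares the two proofs. Apart from polynomial-time linear programming and minimum cuts, we rely only on two classical hardness results for exact cover (\cref{lem:cover}).

\begin{table}[t]
\centering
\begin{tabular}{p{0.15\textwidth}|p{0.42\textwidth}|p{0.31\textwidth}}
 & Proof in~\cite{JansenV26csp} & This proof\\ \hline\hline
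Algorithms & A cited approximation for IHS-B; cuts in the implication graph for bijunctive sets & One linear program\\ \hline
Reductions & Three: from equations in two variables, \textsc{Set Cover}, and \textsc{$3$-SAT} & One, from exact cover\\ \hline
Gadgets & Essential implementations of a canonical constraint set for each hard case & An ordinary definition of one ternary constraint
\end{tabular}
\caption{The ingredients of the two proofs for Cases~2--5.}
\label{tab:comparison}
\end{table}

\subparagraph{Techniques}
The algorithm reports an application if forcing it to be satisfied pushes the value of a linear program above~$k$. This test follows the scheme for vertex problems in~\cite{BumpusJK24,JansenV26graphs}. Rounding a linear program is also how IHS-B problems are approximated~\cite{KhannaSTW00,DalmauKM}. We observe that rounding is needed only in the analysis, so it may consult an optimal assignment. One threshold rounding then works for bijunctive sets too.

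For hardness we keep an idea from the reductions in~\cite{JansenV26csp}: the formula has a switch whose deletion makes it satisfiable, and the switch is essential exactly in no-instances. The main simplification comes from two further observations. First, the only constraints that need to be deletable are unary tests, and each test can be a \emph{single} application from~$\F$. All other gadgets can be repeated until no cheap assignment violates them, so essential implementations are unnecessary. Second, the reduction need not know which constraint its gadget expresses. Any constraint between $x+y=z$ and $x\vee y\vee\neg z$ will do, and up to duality one exists whenever $\F$ is neither bijunctive nor IHS-B.

Several smaller steps are borrowed. Arora, Babai, Stern, and Sweedyk~\cite{AroraBSS97} used the same cover problem for linear equations. Simulating constants by two variables is standard~\cite{Schaefer78,BulatovJK05}, as is extracting gadgets from prime implicates, called maxterms in~\cite{KhannaSTW00}. The proof of \cref{lem:exact} condenses an argument of Schaefer~\cite{Schaefer78} that is also used in~\cite{JansenV26csp}.

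\subparagraph{Organization}
\cref{sec:preliminaries} fixes terminology. \cref{sec:positive} proves Cases~1 and~2, and \cref{sec:hardness} proves Cases~3--5. \cref{sec:conclusion} closes with some remarks.

\section{Preliminaries}
\label{sec:preliminaries}

As in~\cite{JansenV26csp}, every constraint in $\F$ is assumed to accept at least one tuple.

The \emph{cost} of an assignment is the total weight of the applications it violates. A set is a solution exactly when it includes all applications violated by some assignment. Hence $\opt(F)$ is the least cost of an assignment, and the optimal solutions are the sets violated by optimal assignments. Likewise, an application is $c$-essential exactly when every assignment of cost at most $c\cdot\opt(F)$ violates it.

\subsection{Constraint classes}

A clause is \emph{positive} if it has no negative literal. The set $\F$ is
\begin{itemize}
\item \emph{$0$-valid} (\emph{$1$-valid}) if each member accepts the all-zero (all-one) tuple;
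\item \emph{$2$-monotone} if each member has the form $(a_1\wedge\dots\wedge a_p)\vee(\neg b_1\wedge\dots\wedge\neg b_q)$, where one of the two terms may be absent;
\item \emph{bijunctive} if each member is a conjunction of clauses with at most two literals;
\item \emph{IHS-B$^+$} if each member is a conjunction of positive clauses and clauses of the forms $\neg x$ and $\neg x\vee y$;
\item \emph{affine} if each member is a conjunction of linear equations modulo~$2$;
\item \emph{weakly positive} (\emph{weakly negative}) if each member is a conjunction of clauses with at most one negative (positive) literal.
\end{itemize}
The \emph{dual} of $\F$ is obtained by negating all arguments of all its members. We call $\F$ \emph{IHS-B} if $\F$ or its dual is IHS-B$^+$. Dualizing a formula and complementing an assignment leaves the set of violated applications unchanged. So $\F$ and its dual have the same detection problem. They also fall into the same case of \cref{thm:dichotomy}, and we may freely replace one by the other.

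A \emph{prime implicate} of a constraint $f$ is a clause on distinct arguments of $f$ that is implied by~$f$, while no proper subclause is. Every tuple rejected by $f$ falsifies an implied clause, and hence a prime implicate. Thus $f$ is the conjunction of its prime implicates.

\subsection{Exact covers}

Let $S_1,\dots,S_m$ be subsets of a finite set $U$. A \emph{cover} is a subfamily with union $U$. It is \emph{exact} if each element of $U$ lies in exactly one of its sets.

\begin{lemma}\label{lem:cover}
The following problems are NP-hard.
\begin{enumerate}[(i)]
\item For any fixed $\gamma>1$, given $U,S_1,\dots,S_m$ and an integer $1\le t\le m$, distinguish \emph{yes-instances}, which have an exact cover with at most $t$ sets, from \emph{no-instances}, in which every cover has more than $\gamma t$ sets~\cite{BellareGLR93,AroraBSS97}; see~\cite[Section~3.1]{Wan26} for this formulation.
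\item Given $U,S_1,\dots,S_m$, decide whether there is an exact cover~\cite{Karp72}.
\end{enumerate}
\end{lemma}

In both problems we may assume that each element lies in some set.

\section{Positive results}
\label{sec:positive}

Any optimal solution satisfies (G1) and (G2). So Case~1 follows from the next lemma, whose standard proof we recall.

\begin{lemma}[\cite{KhannaSTW00}]
If $\F$ is $0$-valid, $1$-valid, or $2$-monotone, then \wminF{} can be solved in polynomial time.
\end{lemma}
\begin{proof}
In the first two cases the empty set is a solution. In the third, form a network with a source, a sink, and a node for each variable; the source side of a cut stands for the value~$1$. For an application $(a_1\wedge\dots\wedge a_p)\vee(\neg b_1\wedge\dots\wedge\neg b_q)$ of weight $w$, add an arc $u\to u'$ of capacity $w$ between two new nodes, and arcs $b_j\to u$ and $u'\to a_i$ of infinite capacity. If the positive (negative) term is absent, use the sink as $a_1$ (the source as $b_1$). The arc $u\to u'$ has to be cut exactly when some $b_j$ is $1$ and some $a_i$ is $0$, that is, when the application is violated. A minimum cut therefore gives an optimal assignment.
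\end{proof}

For Case~2 we may assume by duality that $\F$ is bijunctive or IHS-B$^+$. Write each member of $\F$ as a conjunction of clauses of the kind this class allows. Let $d$ bound the number of clauses per constraint, and let $r\ge2$ bound the number of literals per clause.

\begin{lemma}\label{lem:positive}
If $\F$ is bijunctive or IHS-B$^+$, then $(dr+1)$-essential detection for \wminF{} can be solved in polynomial time.
\end{lemma}
\begin{proof}
Given $F$, take a real variable $x_v\in[0,1]$ for each variable $v$, and put $x_{\neg v}=1-x_v$. Take also a real variable $e_D\ge0$ for each application $D$. Consider the linear program
\[
\text{minimize }\sum_D w(D)\,e_D
\quad\text{subject to}\quad
e_D+\sum_{\ell\in K}x_\ell\ge1\quad\text{for each $D$ and each clause $K$ of $D$.}
\]
For an application $C$, let $\lambda(C)$ be the least value of a feasible point in which the variables of $C$ have integral values that satisfy $C$. Put $\lambda(C)=\infty$ if there is no such point. We compute $\lambda(C)$ by trying the constantly many choices of these values. The algorithm outputs
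\[
S=\{C:\lambda(C)>k\}.
\]

Suppose $\opt(F)\le k$, and fix an optimal assignment. It gives an integral feasible point of value at most $k$. So every application it satisfies has $\lambda(C)\le k$, and $S$ is contained in the set it violates. This proves (G1). For (G2) we need the following claim.

\begin{claim}
For each feasible point $(x,e)$ of value $L$, some assignment of cost at most $\opt(F)+drL$ agrees with $x$ wherever $x$ is integral.
\end{claim}
\begin{claimproof}
If $\F$ is bijunctive, let $s_0$ be an optimal assignment, and discard the applications it violates; they have weight $\opt(F)$. Otherwise, let $s_0$ be the all-one assignment and discard nothing. Pick $\theta$ uniformly from $(0,1/r)$, and for each literal $\ell$ set
\[
s(\ell)=\begin{cases}0&\text{if }x_\ell<\theta,\\ 1&\text{if }x_\ell>1-\theta,\\ s_0(\ell)&\text{otherwise.}\end{cases}
\]
Since $\theta<1/2$ and the rule is symmetric under negation, $s$ is a well-defined assignment. It preserves the integral values of $x$.

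Let $K$ be a clause of an application $D$ that was not discarded. By the choice of $s_0$, it has one of the three types below. In each case we determine where $\theta$ must lie if $s$ falsifies~$K$.
\begin{itemize}
\item $K$ is a single literal $\ell$. Then $\theta\le1-x_\ell\le e_D$.
\item $K=\ell\vee\ell'$ with $s_0(\ell)=1$. Then $x_\ell<\theta\le1-x_{\ell'}$, and $1-x_{\ell'}-x_\ell\le e_D$.
\item All literals of $K$ are true under $s_0$. Then each has $x_\ell<\theta$, so $(1-e_D)/r<\theta<1/r$.
\end{itemize}
Each time $\theta$ is confined to an interval of length at most $e_D$. So $s$ falsifies $K$ with probability at most $re_D$, and violates $D$ with probability at most $dre_D$. The expected cost of $s$ is therefore at most $\opt(F)+drL$.
\end{claimproof}

Now suppose $\opt(F)=k$ and $C\notin S$. Applying the claim to a point that attains $\lambda(C)\le k$ gives an assignment of cost at most $(dr+1)k$ that satisfies $C$. So $C$ is not $(dr+1)$-essential, which proves (G2).
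\end{proof}

This proves Case~2. For bijunctive sets we can take $r=2$, which gives $c_\F=2d+1$.

\section{Hardness results}
\label{sec:hardness}

We say that $\F$ \emph{defines} a constraint if that constraint can be written as a conjunction of members of $\F$, applied to variables and to the constants $0$ and $1$, with some variables existentially quantified. These are the usual primitive positive definitions with constants. They can be substituted into one another.

\begin{definition}
An \emph{adder} is a constraint $A(x,y,z)$ that accepts $000$, $101$, and $011$, and rejects $001$. The \emph{exact adder} accepts only those three tuples; it expresses $x+y=z$ over the integers.
\end{definition}

For example, $x\vee y\vee\neg z$ and $x\oplus y=z$ are adders. In \cref{ssec:reduction} we show that any adder makes detection hard. In \cref{ssec:adders} we find the adders.

\subsection{Hardness of c-essential detection from an adder}
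\label{ssec:reduction}

\begin{lemma}\label{lem:reduction}
Let $c\ge1$, and let $\F$ be neither $0$-valid nor $1$-valid.
\begin{enumerate}[(i)]
\item If $\F$ defines an adder, then $c$-essential detection for \minF{} is NP-hard.
\item If $\F$ defines the exact adder, then this holds even for formulas with $\opt(F)\le1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Increasing $c$ only weakens (G2), so we may assume that $c$ is an integer. Let $A$ be the adder. For~(i), take an instance of \cref{lem:cover}(i) with $\gamma=2c$, and put $k=t+1$. For~(ii), take an instance of \cref{lem:cover}(ii), and put $k=1$.

We use variables $v_0,v_1,z,y_1,\dots,y_m$ and some auxiliary ones. Call an assignment \emph{normal} if it sets $v_0=0$ and $v_1=1$. Some $f\in\F$ rejects the all-one tuple. Take a tuple that $f$ accepts, and replace its zeros by a variable $x$ and its ones by $v_1$. Applying $f$ to the result gives a single application $[x=0]$, which a normal assignment satisfies exactly when $x=0$. Since $\F$ is not $0$-valid, we get an application $[x=1]$ in the symmetric way.

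The formula $F$ has the following parts. Each application in the first two parts is repeated $ck+1$ times.
\begin{description}
\item[Constants.] For each $f\in\F$ and each tuple $(a_1,\dots,a_q)$ it accepts, add $f(v_{a_1},\dots,v_{a_q})$.
\item[Chains.] For each $u\in U$, let $S_{j_1},\dots,S_{j_h}$ be the sets containing $u$, and add
\[
A(p_0,y_{j_1},p_1)\wedge A(p_1,y_{j_2},p_2)\wedge\dots\wedge A(p_{h-1},y_{j_h},p_h).
\]
Here $p_0=v_0$, $p_h=z$, and the other $p_i$ are new variables. Each occurrence of $A$ is replaced by its definition over $\F$, with new variables for the quantified ones and with $v_0,v_1$ for the constants.
\item[Switch.] Add $k$ copies of $[z=1]$.
\item[Prices.] In~(i) only, add one copy of $[y_j=0]$ for each $j$.
\end{description}
This is an unweighted $\F$-formula, and it can be built in polynomial time.

\begin{claim}\label{clm:yes}
We always have $\opt(F)\le k$. For a yes-instance, $\opt(F)<k$.
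\end{claim}
\begin{claimproof}
Every normal assignment satisfies the constants. Suppose the $y_j$ and $z$ are chosen so that $\sum_{j:u\in S_j}y_j=z$ for all $u\in U$. Set the $p_i$ of each chain to the partial sums. Then every triple in a chain is $000$, $101$, or $011$, so these values extend to a normal assignment that satisfies the chains.

Setting $z$ and all $y_j$ to $0$ thus gives an assignment that violates only the switch, at cost~$k$. For a yes-instance, set $z=1$ and let the $y_j$ indicate the promised exact cover. The cost is at most $t<k$ in~(i), and $0<k$ in~(ii).
\end{claimproof}

\begin{claim}\label{clm:no}
For a no-instance, every assignment of cost at most $ck$ violates the switch.
\end{claim}
\begin{claimproof}
Suppose $s$ has cost at most $ck$ and satisfies the switch. It also satisfies the constants and the chains, because they are repeated $ck+1$ times.

If $s(v_0)=s(v_1)$, the constants show that $\F$ is $0$-valid or $1$-valid, which is excluded. If $s(v_0)=1$ and $s(v_1)=0$, they show that each member of $\F$ accepts the complement of every tuple it accepts. In that case $s$ and its complement violate the same applications. So we may assume that $s$ is normal.

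Then $z=1$, so each chain starts with $p_0=0$ and ends with $p_h=1$. At some step $p_{i-1}=0$ and $p_i=1$. Since $A$ rejects $001$, we have $y_{j_i}=1$. Hence the sets $S_j$ with $y_j=1$ form a cover. In~(i), the prices show that it has at most $ck\le2ct$ sets. In~(ii), each chain gives $y_{j_1}+\dots+y_{j_h}=1$, so the cover is exact. Neither is possible in a no-instance.
\end{claimproof}

Let $S$ be the output of a detection algorithm on $(F,k)$. For a yes-instance, optimal assignments cost less than $k$ and therefore satisfy the switch. By (G1), $S$ contains no copy of it. For a no-instance, \cref{clm:yes,clm:no} show that $\opt(F)=k$ and that each copy of the switch is $c$-essential. By (G2), $S$ contains them all. So $S$ decides the cover instance. In~(ii) we also have $\opt(F)\le k=1$.
\end{proof}

\subsection{Defining an adder}
\label{ssec:adders}

Let $L$ be a clause on distinct variables. A constraint on these variables \emph{imitates} $L$ if it rejects the tuple that falsifies $L$ and accepts each tuple that makes exactly one literal of $L$ true. The adders are precisely the constraints that imitate $x\vee y\vee\neg z$.

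\begin{lemma}\label{lem:imitate}
If $L$ is a nonempty subclause of a prime implicate $K$ of some $f\in\F$, then $\F$ defines a constraint that imitates $L$.
\end{lemma}
\begin{proof}
In $f$, substitute constants that falsify the literals of $K\setminus L$, and quantify the variables that do not occur in $K$. Since $f$ implies $K$, the result rejects the tuple that falsifies $L$. Let $\ell\in L$. Since $K$ is prime, $f$ accepts a tuple that falsifies $K\setminus\{\ell\}$, and this tuple must make $\ell$ true. So the result accepts the tuple in which $\ell$ is the only true literal of $L$.
\end{proof}

Below, a prime implicate of $\F$ means a prime implicate of one of its members.

\begin{lemma}\label{lem:adder}
If $\F$ is neither bijunctive nor IHS-B, then $\F$ or its dual defines an adder.
\end{lemma}
\begin{proof}
As $\F$ is not bijunctive, it has a prime implicate $K$ with at least three literals. By duality we may assume that two of them are positive. If any prime implicate has a subclause of the form $x\vee y\vee\neg z$, then \cref{lem:imitate} gives an adder. So assume that none does. In particular, $K$ is positive.

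As $\F$ is not IHS-B$^+$, it has a prime implicate $K'$ that is neither positive nor of the form $\neg x$ or $\neg x\vee y$. By our assumption, $K'$ must have at least two negative literals. Applying \cref{lem:imitate} to $K$ and $K'$ gives a constraint $P$ that imitates $x\vee y\vee u$ and a constraint $N$ that imitates $\neg u\vee\neg z$. Put
\[
A(x,y,z)=\exists u\colon P(x,y,u)\wedge N(u,z).
\]
Then $A$ accepts $000$ using $u=1$, and it accepts $101$ and $011$ using $u=0$. It rejects $001$, because $P$ rejects $000$ and $N$ rejects $11$.
\end{proof}

For Case~5 we trim the adder with clauses of size two.

\begin{lemma}\label{lem:exact}
If $\F$ defines an adder $A$ and is neither weakly positive, nor weakly negative, nor affine, then $\F$ defines the exact adder.
\end{lemma}
\begin{proof}
Some prime implicate has two negative literals, and some prime implicate has two positive literals. By \cref{lem:imitate}, $\F$ defines constraints that imitate $\neg x\vee\neg y$ and $x\vee y$. Their conjunction is $x\ne y$. So we may negate arguments in our definitions.

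Take a member of $\F$ that is not affine, and negate some of its arguments to get a constraint $f$ that accepts the all-zero tuple. The tuples accepted by $f$ do not form a linear subspace modulo~$2$. So $f$ accepts two tuples $a,b$ while it rejects $a\oplus b$. Replace the $i$th argument of $f$ by $0$, $x$, $y$, or $z$ according to whether $a_ib_i$ is $00$, $10$, $01$, or $11$. The resulting constraint $g(x,y,z)$ accepts $000$, $101$, and $011$, and rejects $110$. There are three possibilities.
\begin{itemize}
\item If $g$ rejects $100$, then $\exists y\colon g(x,y,z)$ is the clause $\neg x\vee z$.
\item If $g$ rejects $010$, then $\exists x\colon g(x,y,z)$ is the clause $\neg y\vee z$.
\item If $g$ accepts both, then $g(x,y,0)$ is the clause $\neg x\vee\neg y$.
\end{itemize}
So $\F$ defines a clause on two variables, and by negating arguments it defines all of them. The exact adder is $A(x,y,z)\wedge(\neg x\vee\neg y)\wedge(\neg x\vee z)\wedge(\neg y\vee z)$.
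\end{proof}

\begin{proof}[Proof of Cases~3--5 of \cref{thm:dichotomy}]
In these cases $\F$ is neither $0$-valid, nor $1$-valid, nor bijunctive, nor IHS-B. By \cref{lem:adder} and duality, we may assume that $\F$ defines an adder. Then \cref{lem:reduction}(i) proves Cases~3 and~4. In Case~5, $\F$ defines the exact adder by \cref{lem:exact}, and \cref{lem:reduction}(ii) applies.
\end{proof}

\section{Conclusion and Discussion}
\label{sec:conclusion}

Once the $0$-valid and $1$-valid sets are put aside, the dichotomy has a single source. Either the clauses of $\F$ survive threshold rounding, or $\F$ or its dual defines an adder and can encode covering. The division into Cases~3--5 matters only for the extra promise $\opt(F)\le1$.

The essential implementations of~\cite{JansenV26csp} give something that our proof does not: they transfer detection algorithms between constraint sets without changing~$c$. They may therefore be the right tool for finding the least tractable constant for a given~$\F$, a question raised in that paper. For bijunctive sets, \cref{lem:positive} improves the upper bound to $2d+1$. We do not know whether linear growth in $d$ is necessary.

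\end{document}
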